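\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Unique rrl-continuation by means of almost periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
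\maketitle

\begin{abstract}
A power series with a natural boundary on the unit circle may still single out
a function outside the disc, its \emph{rrl-continuation} in the sense of
Baladi--Marmi--Sauzin. Sauzin and Tiozzo showed that a \emph{Poincar\'e simple
pole series} with values in a Banach space has exactly one such continuation,
namely the sum of the same series outside the disc.

We give a half-page proof of their theorem, based on the triangle inequality
and the Bolzano--Weierstrass theorem. One uniform estimate on the coefficients
yields both existence and uniqueness, and the boundary behaviour of the
function plays no role.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Place simple poles at a dense set of points of the unit circle, with absolutely
summable nonzero residues. The resulting series defines one holomorphic
function inside the circle and another outside, and Poincar\'e~\cite{Po} showed
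that neither can be continued analytically across any arc. In what sense, then,
is the second function a continuation of the first?

Several answers are surveyed in~\cite{RS}. The one which concerns us here is
expressed in terms of Taylor coefficients alone. Breuer and Simon~\cite{BrSi}
studied natural boundaries through \emph{right limits}, the two-sided sequences
obtained as limits of shifts of the coefficient sequence. Baladi, Marmi and
Sauzin~\cite{BMS} called a right limit \emph{renascent} when its non-negative
half reproduces the original coefficients; its negative half then defines a
function outside the disc, called an \emph{rrl-continuation}. A power series
may have no such continuation, or many. For Poincar\'e's series, the following
result was announced in \cite[Appendix~A.2]{BMS} and established by Sauzin and
Tiozzo \cite[Theorems~1.1 and~4.4]{ST}.

\begin{thm}[Sauzin--Tiozzo]\label{thmMain}
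Let $B$ be a complex Banach space and let $\rho$ be a map from the unit circle
$\Sc$ to~$B$ with $\sum_{\la\in\Sc}\norm{\rho(\la)}<\infty$. Then the function
defined for $\abs{z}<1$ by
\begin{equation}\label{eqPSP}
\Sigma(\rho)(z)=\sum_{\la\in\Sc}\frac{\rho(\la)}{z-\la}
\end{equation}
has exactly one rrl-continuation, which is the sum of~\eqref{eqPSP} for
$\abs{z}>1$.
\end{thm}

The shortest earlier proof known to us is that of \cite[Section~5]{ST}, which
already incorporates a simplification due to Gidel and Martin-Baillon (see
also their memoir~\cite{GMB}). It consists of two separate arguments. For
existence, one constructs integers $k_j\to\infty$ with $\la^{k_j}\to1$ at every
pole~$\la$, in one way if all the poles are roots of unity and in another way
if not. For uniqueness, one proves a converse \cite[Proposition~5.1]{ST}: any
sequence of shifts which produces a renascent right limit must satisfy
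$\la^{k_j}\to1$ at every pole. This is the harder part. It requires introducing
a sequence of auxiliary simple pole series, recovering their residues as radial
limits, and exchanging those limits with the limit in~$j$.

The purpose of this note is to show that the harder part can be dispensed with.
The shifts used for existence bring the coefficients back to themselves
\emph{uniformly in the index}. A uniform estimate is inherited by every right
limit, whichever shifts produced it, and this estimate forces the negative half
of a right limit to be determined by its non-negative half. We therefore need
no information about the other shifts, no radial limits and no auxiliary
series. The distinction between two kinds of poles disappears as well.

The tools are classical. Almost periods go back to Bohr~\cite{Bohr}, and
Lemma~\ref{lemAP} is a weak form of the almost periodicity of absolutely
convergent trigonometric series; we prove it by Dirichlet's device of
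subtracting two exponents, which is also used in \cite[Section~5.1]{ST}. It is
standard in Bohr's theory that almost periods pass to limits of translates, and
that an almost periodic function is determined by its values on a half-line.
Bochner and Bohnenblust~\cite{BB} already paired inner and outer series with
almost periodic coefficients (see also~\cite{RS}). Our contribution is only to
observe that these ideas reduce the whole of Theorem~\ref{thmMain} to a few
lines. The proof, given in Section~\ref{secProof}, relies on no result from the
works cited.

As a byproduct, we find that $\sum_{k\ge0}\ph(k\theta)z^k$ has a unique
rrl-continuation for every continuous $1$-periodic function~$\ph$, with no
hypothesis on its Fourier coefficients (Proposition~\ref{propRot}).

\section{Renascent right limits and simple pole series}

\subsection{Preliminaries}

Throughout, $B$ is a complex Banach space and limits in~$B$ are taken in norm.
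We write $\D=\{\abs{z}<1\}$ and $\E=\{\abs{z}>1\}\cup\{\infty\}$. The following
terminology is that of \cite{BrSi,BMS,ST}.

\begin{Def}
Let $(a_k)_{k\ge0}$ be a bounded sequence in~$B$ and let
$g(z)=\sum_{k\ge0}a_kz^k$ for $z\in\D$.
\begin{enumerate}
\item[(i)] We call $(\be_n)_{n\in\Z}$ a \emph{right limit} of $(a_k)_{k\ge0}$
if, for some positive integers $k_1<k_2<\cdots$, one has
$\be_n=\lim_{i\to\infty}a_{n+k_i}$ for all $n\in\Z$.
\item[(ii)] Such a right limit is \emph{renascent} if $\be_n=a_n$ whenever
$n\ge0$. In that case the function $-\sum_{n<0}\be_nz^n$, $z\in\E$, is an
\emph{rrl-continuation} of~$g$.
\end{enumerate}
\end{Def}

\subsection{The coefficients of a Poincar\'e simple pole series}

Let $\rho$ be as in Theorem~\ref{thmMain} and put
$M=\sum_{\la\in\Sc}\norm{\rho(\la)}$. Define
\begin{equation}\label{eqbn}
b_n=-\sum_{\la\in\Sc}\rho(\la)\la^{-n-1},\qquad n\in\Z,
\end{equation}
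so that $\norm{b_n}\le M$. For $\la\in\Sc$, the fraction $1/(z-\la)$ equals
$-\sum_{n\ge0}\la^{-n-1}z^n$ in~$\D$ and $\sum_{n<0}\la^{-n-1}z^n$ in~$\E$.
Substituting in~\eqref{eqPSP} gives absolutely convergent double series, whence
\begin{equation}\label{eqExp}
\Sigma(\rho)(z)=\sum_{n\ge0}b_nz^n\quad\text{in }\D,
\qquad
\Sigma(\rho)(z)=-\sum_{n<0}b_nz^n\quad\text{in }\E.
\end{equation}
Theorem~\ref{thmMain} thus says that $(b_n)_{n\in\Z}$ is the one and only
renascent right limit of $(b_k)_{k\ge0}$.

\subsection{Almost periods and a dynamical example}

\begin{Def}
A two-sided sequence $(c_n)_{n\in\Z}$ in~$B$ is \emph{uniformly rigid} if there
are positive integers $p_1<p_2<\cdots$ and numbers $\eps_j\to0$ such that
\begin{equation}\label{eqRigid}
\norm{c_{n+p_j}-c_n}\le\eps_j\qquad\text{for all $n\in\Z$ and $j\ge1$.}
\end{equation}
\end{Def}

In Bohr's language, $p_j$ is an $\eps_j$-almost period of the sequence; the
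name ``uniformly rigid'' is borrowed from topological dynamics~\cite{GM}. We
shall see in Proposition~\ref{propRigid} that this property alone gives
existence and uniqueness of the renascent right limit. Here is an application,
which is not needed for Theorem~\ref{thmMain}.

\begin{prop}\label{propRot}
Let $\ph\colon\R\to B$ be continuous and $1$-periodic, and let $\theta\in\R$.
Then $\sum_{k\ge0}\ph(k\theta)z^k$ has exactly one rrl-continuation, namely
$-\sum_{n<0}\ph(n\theta)z^n$.
\end{prop}

\begin{proof}
By Dirichlet's approximation theorem, there are positive integers
$p_1<p_2<\cdots$ with $\operatorname{dist}(p_j\theta,\Z)\to0$. As $\ph$ is
periodic and uniformly continuous, the bounded sequence $c_n=\ph(n\theta)$
satisfies~\eqref{eqRigid} for some $\eps_j\to0$. Apply
Proposition~\ref{propRigid}.
\end{proof}

In \cite[Proposition~4.6]{ST}, this conclusion is obtained for irrational
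$\theta$ when the Fourier series of~$\ph$ converges absolutely.

\begin{rem}
Pointwise recurrence would not be enough for uniqueness. For irrational
$\theta$, the sequence of fractional parts $\{(k+1)\theta\}$, $k\ge0$, has two
renascent right limits \cite[Proposition~3.6]{ST}.
\end{rem}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

\subsection{The coefficients have almost periods}

\begin{lem}\label{lemAP}
The sequence $(b_n)_{n\in\Z}$ defined by~\eqref{eqbn} is uniformly rigid.
\end{lem}

\begin{proof}
Given $\eps>0$, choose a finite set $F\subset\Sc$ with
$\sum_{\la\notin F}\norm{\rho(\la)}\le\eps$. The vectors $(\la^m)_{\la\in F}$,
$m\in\N$, form a bounded sequence in~$\C^F$, which therefore has a convergent
subsequence. Hence there is an infinite set $A\subset\N$ such that
\[
\abs{\la^{m'-m}-1}=\abs{\la^{m'}-\la^m}\le\eps
\qquad\text{for all $m,m'\in A$ and $\la\in F$.}
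\]
Since $A$ is infinite, $p=m'-m$ can be taken as large as we please, and
\[
\norm{b_{n+p}-b_n}\le\sum_{\la\in\Sc}\norm{\rho(\la)}\,\abs{\la^p-1}
\le M\eps+2\eps\qquad\text{for all $n\in\Z$.}
\]
Taking $\eps=1/j$ for $j=1,2,\dots$, and each $p_j$ larger than the previous
one, we get~\eqref{eqRigid} with $\eps_j=(M+2)/j$.
\end{proof}

\subsection{Almost periods give existence and uniqueness}

\begin{prop}\label{propRigid}
If $(c_n)_{n\in\Z}$ is bounded and uniformly rigid, then it is the one and only
renascent right limit of $(c_k)_{k\ge0}$.
\end{prop}

\begin{proof}
By~\eqref{eqRigid}, $c_{n+p_j}\to c_n$ for every $n\in\Z$, so
$(c_n)_{n\in\Z}$ is a renascent right limit.

Let $\be_n=\lim_{i\to\infty}c_{n+k_i}$ be any renascent right limit. Replacing
$n$ by $n+k_i$ in~\eqref{eqRigid} and letting $i\to\infty$, we obtain
$\norm{\be_{n+p_j}-\be_n}\le\eps_j$ for all $n$ and~$j$. Now fix $n\in\Z$. For
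$j$ large we have $n+p_j\ge0$, hence $\be_{n+p_j}=c_{n+p_j}$, and therefore
\[
\be_n=\lim_{j\to\infty}\be_{n+p_j}=\lim_{j\to\infty}c_{n+p_j}=c_n. \qedhere
\]
\end{proof}

By Lemma~\ref{lemAP}, the proposition applies to $c_n=b_n$. In view
of~\eqref{eqExp}, this proves Theorem~\ref{thmMain}. \qed

\begin{thebibliography}{GMB}

\bibitem[BMS]{BMS}
V.~Baladi, S.~Marmi and D.~Sauzin,
\emph{Natural boundary for the susceptibility function of generic piecewise
expanding unimodal maps},
Ergodic Theory Dynam. Systems \textbf{34} (2014), 777--800; arXiv:1205.5226.

\bibitem[BB]{BB}
S.~Bochner and F.~Bohnenblust,
\emph{Analytic functions with almost periodic coefficients},
Ann. of Math. (2) \textbf{35} (1934), 152--161.

\bibitem[Bo]{Bohr}
H.~Bohr,
\emph{Zur Theorie der fastperiodischen Funktionen~I},
Acta Math. \textbf{45} (1925), 29--127.

\bibitem[BS]{BrSi}
J.~Breuer and B.~Simon,
\emph{Natural boundaries and spectral theory},
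Adv. Math. \textbf{226} (2011), 4902--4920; arXiv:1002.0823.

\bibitem[GMB]{GMB}
G.~Gidel and F.~Martin-Baillon,
\emph{Nouvelles techniques dans l'\'etude des fronti\`eres naturelles et leurs
applications},
m\'emoire de premi\`ere ann\'ee, \'Ecole normale sup\'erieure, Paris, 2014.

\bibitem[GM]{GM}
S.~Glasner and D.~Maon,
\emph{Rigidity in topological dynamics},
Ergodic Theory Dynam. Systems \textbf{9} (1989), 309--320.

\bibitem[Po]{Po}
H.~Poincar\'e,
\emph{Sur les fonctions \`a espaces lacunaires},
Acta Soc. Sci. Fenn. \textbf{12} (1883), 343--350.

\bibitem[RS]{RS}
W.~T.~Ross and H.~S.~Shapiro,
\emph{Generalized Analytic Continuation},
University Lecture Series~25, Amer. Math. Soc., Providence, RI, 2002.

\bibitem[ST]{ST}
D.~Sauzin and G.~Tiozzo,
\emph{Generalised continuation by means of right limits},
J. Anal. Math. \textbf{133} (2017), 27--49; arXiv:1301.1175.
Statement numbers refer to the revised arXiv version.

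\end{thebibliography}

\end{document}
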